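\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title[Finiteness Theorems on Nahm Sums]{Finiteness Theorems on Modular Generalized Nahm Sums of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P84, 11F03, 11G55, 32S40}

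\keywords{Nahm sums; symmetrizable matrices; dilogarithm; Kummer congruences; Brieskorn lattices}

\begin{abstract}
Zagier and Mizuno found their lists of modular Nahm sums through the asymptotic expansion at $q=1$. We prove that in every rank, and for all symmetrizers together, there are only finitely many primitive indecomposable modular Nahm sums whose Nahm point lies on no functional equation of the dilogarithm. The statement is false without this exception. With no exception, the effective central charges in each rank are given by finitely many linear forms in the reciprocals of the entries of the symmetrizer. The proofs rest on a congruence for the asymptotic coefficients, which shows that each family of solutions of Zagier's equations is either linear or moves along functional equations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Very few $q$-hypergeometric series are modular, and one would like to know how few. The standard test case comes from the work of Nahm \cite{Nahm}. In the form introduced by Mizuno \cite{Mizuno}, it concerns the series
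\begin{align}\label{eq-Nahm}
f_{A,b,c,d}(q):=\sum_{n\in\mathbb{N}^r}\frac{q^{\frac12n^{\mathrm T}ADn+n^{\mathrm T}b+c}}{(q^{d_1};q^{d_1})_{n_1}\cdots(q^{d_r};q^{d_r})_{n_r}},\qquad (a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k).
\end{align}
Here $A\in\Q^{r\times r}$, $b\in\Q^r$, $c\in\Q$, $d\in\Z_{>0}^r$, $D=\diag(d)$, and $AD$ is symmetric positive definite. We call $r$ the rank and $d$ the symmetrizer. Nahm's original sums have $d=(1,\dots,1)$. Following Wang and Wang \cite{WW}, we call $(A,b,c,d)$ a \textit{modular quadruple} if \eqref{eq-Nahm}, with $q=e^{2\pi i\tau}$, is a modular function for a subgroup of finite index in $\mathrm{SL}(2,\Z)$, meromorphic at the cusps. Nahm's problem asks for all modular quadruples.

Zagier \cite{Zagier} observed that modularity forces the correction terms in the expansion at $q=1$ to vanish. This gives infinitely many polynomial equations, which we call \textit{Zagier's equations}. He solved them in rank one and found seven modular sums. In ranks two and three he produced lists of candidates, and Mizuno did the same for other symmetrizers. Of Mizuno's 14 rank two examples, four were justified in \cite{Mizuno} and eight in \cite{WW}. The last two are tied to the Kanade-Russell conjectures and were settled by Xia \cite{Xia} and Mizuno \cite{Mizuno-KR}.

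Completeness of such lists is a harder matter. Vlasenko and Zwegers \cite{VZ} treated some families of $2\times2$ matrices. Using extensive exact computation in rank two, Hakimoglu-Brown proved a degree bound valid for all symmetrizers \cite{HB1} and obtained classifications for equal and unequal steps \cite{HB2,HB3}. Finiteness and exceptional families in rank three are the subject of \cite{Rank3}. In arbitrary rank the main known restriction concerns the \textit{Nahm point}, the unique solution $X\in(0,1)^r$ of
\begin{align}\label{eq-point}
1-X_i=\prod_{j=1}^rX_j^{A_{ij}},\qquad 1\le i\le r.
\end{align}
For a modular quadruple, $\sum_i[X_i]/d_i$ is torsion in the Bloch group \cite{CGZ,Mizuno}. This condition does not involve $b$, and it holds for infinitely many $A$ as soon as $r\ge2$.

In this paper we prove finiteness theorems in every rank. Three sources of infinite families have to be set aside. We can replace $q$ by a power of $q$, and we can multiply two sums. We therefore call a quadruple \textit{primitive} if $\gcd(d_1,\dots,d_r)=1$, and \textit{indecomposable} if no permutation of the indices makes $A$ block diagonal with more than one block.

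The third source is less trivial. The Durfee rectangle identity states that $\sum_{i-j=k}q^{ij}/((q;q)_i(q;q)_j)=1/(q;q)_\infty$ for each $k\in\Z$. Together with the first Rogers-Ramanujan identity, it gives
\begin{align}
\sum_{i,j\ge0}\frac{q^{ij+\alpha(i-j)^2}}{(q;q)_i(q;q)_j}&=\frac{\sum_{k\in\Z}q^{\alpha k^2}}{(q;q)_\infty},\label{exam-1}\\
\sum_{i,j,n\ge0}\frac{q^{ij+(i-j+n)^2+mn^2}}{(q;q)_i(q;q)_j(q^m;q^m)_n}&=\frac{\sum_{k\in\Z}q^{k^2}}{(q;q)_\infty(q^m;q^{5m})_\infty(q^{4m};q^{5m})_\infty}\label{exam-2}
\end{align}
for rational $\alpha>1/4$ and integers $m\ge1$. The first identity is Zagier's family, which has infinitely many matrices. The second has infinitely many symmetrizers. In both cases $X_1+X_2=1$, so the Nahm point lies on the functional equation $L(x)+L(1-x)=\pi^2/6$ of the Rogers dilogarithm $L(x)=\Li_2(x)+\frac12\log x\log(1-x)$. We will show that functional equations are the only obstacle to finiteness.

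To make this precise, let $d\in(\Q^\times)^r$. An irreducible algebraic curve $Z\subset(\C\setminus\{0,1\})^r$ is a \textit{functional equation of type $d$} if its coordinates satisfy
\begin{align}\label{eq-wedge}
\sum_{i=1}^r\frac1{d_i}\,X_i\wedge(1-X_i)=0\quad\text{in }{\textstyle\bigwedge^2}\big(\C(Z)^\times/\C^\times\big)\otimes\Q .
\end{align}
Some coordinates may be constant. This is the classical condition behind the one-variable identities of the dilogarithm (see \cite{Zagier}). A point is \textit{$d$-rigid} if it lies on no functional equation of type $d$. It is \textit{rigid} if it is $d$-rigid for all $d\in(\Q^\times)^r$.

\begin{theorem}\label{thm-main}
For every $r\ge1$ there is a number $N(r)$ such that the following hold in rank $r$.
\begin{enumerate}
\item At most $N(r)$ primitive indecomposable modular quadruples have a rigid Nahm point.
\item For each $d$, at most $N(r)$ modular quadruples with symmetrizer $d$ have a $d$-rigid Nahm point. As $d$ varies, these quadruples have at most $N(r)$ Nahm points in total.
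\item At most $2^rN(r)$ primitive indecomposable modular quadruples $(A,b,c,d)$ have a $d$-rigid Nahm point and a symmetrizer with at most two distinct entries.
\end{enumerate}
\end{theorem}

All symmetrizers in Mizuno's tables are of the kind allowed in part (3). The hypothesis is often easy to check. In rank two the Nahm point is $d$-rigid unless $d_1=d_2$ and $X_1+X_2=1$. In any rank it is $d$-rigid if its coordinates are multiplicatively independent (Lemma \ref{lem-criteria}).

\begin{cor}\label{cor-independent}
In each rank, only finitely many primitive indecomposable modular quadruples have a Nahm point with multiplicatively independent coordinates.
\end{cor}

Our second theorem needs no hypothesis on the Nahm point. The growth of \eqref{eq-Nahm} is governed by the \textit{effective central charge}
\begin{align}
c_{\mathrm{eff}}:=\frac6{\pi^2}\sum_{i=1}^r\frac{L(1-X_i)}{d_i}.
\end{align}

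\begin{theorem}\label{thm-charge}
For every $r\ge1$ there is a finite set $\Sigma_r\subset\Q^r$ such that each modular quadruple of rank $r$ satisfies
\begin{align}
c_{\mathrm{eff}}=\frac{\gamma_1}{d_1}+\cdots+\frac{\gamma_r}{d_r}\quad\text{for some }\gamma\in\Sigma_r.
\end{align}
\end{theorem}

These theorems do not give a classification. The number $N(r)$ counts the irreducible components of the variety defined by Zagier's equations, and we have no explicit bound for it.

The main step is a description of these components. For a large prime $p$, we show that the equation of order $p-1+n$ reduces modulo $p$ to the derivative of the equation of order $n$ along a vector field built from Frobenius. Together with the equation of order $p-2$, this forces each component to be linear or to move along functional equations. The role of Frobenius and of the $p$-adic dilogarithm in these expansions was discovered, for a fixed integral matrix, by Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ}. The prime $7$ is used in rank two in \cite{HB3}. Here all parameters are indeterminates, and we prove the congruences directly.

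Section \ref{sec-pre} sets up Zagier's equations and records what we need about functional equations and isolated singularities. In Section \ref{sec-cong} we prove the congruences and describe the components. In Section \ref{sec-finite} we study the linear components and deduce the results stated above.

\section{Preliminaries}\label{sec-pre}
\subsection{Zagier's equations}
Let $X=(X_1,\dots,X_r)$ and $\theta=(G,\beta,d)$ be indeterminates, where $G$ is a symmetric $r\times r$ matrix and $\beta,d$ are vectors. Put
\begin{align*}
\mathcal R:=\Z[X_i^{\pm1},(1-X_i)^{-1},G_{ij},\beta_i,d_i^{\pm1}],\qquad \xi_i:=\frac{X_i}{1-X_i}.
\end{align*}
For $m\ge0$ we have $\Li_{-m}(X_i)=\sum_{n\ge1}n^mX_i^n\in\Z[\xi_i]$. With $B_k(x)$ the Bernoulli polynomials, we define
\begin{align}\label{eq-psi}
\psi_i:=\sum_{k,j}a_{k,j}(X_i)(d_i\eps)^{k-1}\frac{y_i^j}{j!},\qquad a_{k,j}:=-\frac{B_k(1/2)}{k!}\Li_{2-k-j}.
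\end{align}
The sum is over even $k\ge0$ and all $j\ge0$, with $j\ge3$ if $k=0$. Let $\Psi=\sum_i\psi_i$ and $\partial_i=\partial/\partial y_i$. We set
\begin{align}\label{eq-Phi}
\begin{split}
&\E[a]:=\exp\Big(\frac\eps2\,\partial\cdot G\partial+\eps\,\beta\cdot\partial\Big)a\Big|_{y=0},\\
&\Phi:=\E[e^\Psi],\qquad \Omega:=\log\Phi=\sum_{n\ge1}\Omega_n\eps^n.
\end{split}
\end{align}
If $y_i$ has weight $1$ and $\eps$ has weight $2$, then every term of $\Psi$ has positive weight and $\E$ preserves weights. Hence $\Omega_n$ is a well-defined element of $\mathcal R\otimes\Q$.

Let $\mathcal Z$ be the set of complex points of $\operatorname{Spec}\mathcal R$ at which $\Omega_n=0$ for all $n\ge2$. It depends only on $r$. By the Hilbert basis theorem we can fix $J\ge2$ such that $\Omega_2,\dots,\Omega_J$ generate the ideal $(\Omega_n)_{n\ge2}$ of $\mathcal R\otimes\Q$.

To a quadruple we attach its Nahm point $X$ and the triple $\theta=(G,\beta,d)$, where
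\begin{align}\label{eq-coordinates}
G=(A+\diag(\xi))^{-1}D,\qquad \beta=(A+\diag(\xi))^{-1}\big(b-\tfrac12Ad\big).
\end{align}
The inverse exists because $(A+\diag(\xi))D$ is positive definite. For the same reason $X$ is an isolated solution of \eqref{eq-point}, so $(X,\theta)$ has algebraic coordinates.

\begin{lemma}\label{lem-test}
(Cf.\ \cite{Zagier}, \cite[Lemma 3.1]{VZ}.) If $(A,b,c,d)$ is modular, then $(X,\theta)\in\mathcal Z$ and $c_{\mathrm{eff}}\in\Q$. Distinct modular quadruples give distinct points of $\mathcal Z$.
\end{lemma}
\begin{proof}
By \cite[Theorem 2.1]{Mizuno} at the root of unity $1$, as $\eps\to0^+$ we have
\begin{align}\label{eq-asymptotic}
f_{A,b,c,d}(e^{-\eps})\sim C\exp\Big(\frac{\pi^2c_{\mathrm{eff}}}{6\eps}+(c_0-c)\eps\Big)\Phi(\eps),
\end{align}
where $C>0$ and $c_0$ depend only on $A,b,d$. (The formula there uses $B_n(-\nu_i)$, where $\nu_i$ is the displacement of $n_i$ from the saddle point. To obtain \eqref{eq-asymptotic}, put $y_i=-d_i\eps(\nu_i+\frac12)$ and complete the square.) A nonzero modular function has the form $C'e^{\pi^2\rho/\eps}(1+O(e^{-a/\eps}))$ with $\rho\in\Q$ and $a>0$. Thus $c_{\mathrm{eff}}\in\Q$, $c=c_0+\Omega_1$, and $\Omega_n=0$ for $n\ge2$. Finally, $(X,\theta)$ determines $A,b,d$ by \eqref{eq-coordinates}, and hence also $c$.
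\end{proof}

For a differential operator $\mathcal P$ in $y$ we write $\langle\mathcal P\rangle:=\E[\mathcal Pe^\Psi]/\Phi$. We call a vector field \textit{vertical} if it differentiates only the variables $G$ and $\beta$. The symbol $\doteq$ means equality up to a polynomial in $\eps$ of degree at most one.

\begin{lemma}\label{lem-fields}
Let $\mathcal P$ be a polynomial in the operators $\partial_i$ and $y_i/\eps$. All coefficients below lie in $\mathcal R[1/2]$.
\begin{enumerate}
\item If $\deg\mathcal P\le2$, then $\eps\langle\mathcal P\rangle\doteq\mathcal D_{\mathcal P}\Omega$, where $\mathcal D_{\mathcal P}$ is vertical and depends linearly on $\mathcal P$.
\item There are vector fields $T_i$, with $T_i-X_i\partial_{X_i}$ vertical, such that $\deg\mathcal P\le1$ implies $\langle\mathcal P\rangle\doteq\sum_ie_iT_i\Omega$ for suitable coefficients $e_i$.
\end{enumerate}
\end{lemma}
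\begin{proof}
The identity $\E[y_ia]=\eps\E[(\beta_i+(G\partial)_i)a]$ replaces $\mathcal P$ by a polynomial in $\partial$ of no larger degree. In degree two it also produces a multiple of $\eps^{-1}$. By \eqref{eq-Phi}, $\eps\langle\partial_i\rangle=\partial_{\beta_i}\Omega$, and $\frac\eps2\langle\partial\cdot G'\partial\rangle$ is the derivative of $\Omega$ as $G$ moves in the direction $G'$. This proves (1). From \eqref{eq-psi} we get
\begin{align*}
X_i\partial_{X_i}\Omega=\langle\partial_i\rangle+\frac{\Li_{-1}(X_i)}{2d_i}\,\eps\big\langle(y_i/\eps)^2\big\rangle .
\end{align*}
Applying (1) to the last term gives $\langle\partial_i\rangle\doteq T_i\Omega$, and (2) follows.
\end{proof}

We also need Wick's expansion. Our graphs have vertices labelled by pairs $(i,k)$ with $k\ge0$ even. They have edges, including loops and multiple edges, and legs, which are half-edges with a free end. A vertex with $k=0$ has valence at least three. A vertex $(i,k)$ of valence $j$ carries the factor $a_{k,j}(X_i)(d_i\eps)^{k-1}$, an edge carries $\eps G_{ii'}$, and a leg carries $\eps\beta_i$. If $w(\Gamma)$ is the product of these factors, then
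\begin{align}\label{eq-Wick}
\Omega=\sum_{\Gamma\text{ connected}}\frac{w(\Gamma)}{|\Aut\Gamma|}.
\end{align}
The \textit{order} of $\Gamma$, which is the exponent of $\eps$ in $w(\Gamma)$, equals
\begin{align}\label{eq-order}
\sum_{v}\Big(k_v-1+\frac{j_v}2\Big)+\frac{\#\{\text{legs}\}}2.
\end{align}
Each vertex contributes at least $\max(1/2,j_v/6)$. Expressions $\langle g(y_i)\rangle$ and $\langle g(y_i)g_1(y_{i'})\rangle$ have similar expansions over graphs with one or two marked vertices, in which every component contains a marked vertex. The marked vertices have arbitrary valence and carry the derivatives of $g,g_1$ at $0$.

\subsection{Functional equations}
For $d\in(\Q^\times)^r$ we define a symplectic form on $\C^{2r}$ by
\begin{align*}
\omega_d\big((u,v),(u',v')\big):=\sum_i(u_iv_i'-u_i'v_i)/d_i.
\end{align*}
Put $\Log X:=((\log|X_i|)_i,(\log|1-X_i|)_i)$. For a point $P$ of the smooth projective model of a curve $Z$, put $\rho_P:=((\ord_PX_i)_i,(\ord_P(1-X_i))_i)$. Then \eqref{eq-wedge} says that
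\begin{align}\label{eq-orders}
\omega_d(\rho_P,\rho_{P'})=0\quad\text{for all }P,P'.
\end{align}
A monomial in the $X_i$ and $1-X_i$ without zeros or poles is constant on $Z$. So the logarithms of $X_i$ and $1-X_i$ vary along $Z$ only within the span of the $\rho_P$.

For a set $S$ of indices, a subscript $S$ denotes the corresponding subvector. If $X$ is $d$-rigid, then $X_S$ is $d_S$-rigid, since the other coordinates can be held constant.

\begin{lemma}\label{lem-Log}
If $X,X'$ lie on a functional equation of type $d$, then $\omega_d(\rho_P,\Log X)=0$ for all $P$, and $\omega_d(\Log X,\Log X')=0$.
\end{lemma}
\begin{proof}
By \eqref{eq-orders}, the function $\omega_d(\rho_P,\Log X)$ is constant on the curve. Each of its nonzero summands is a multiple of $\log|1-X_i|$, $\log|X_i|$ or $\log|1-X_i^{-1}|$, according as $X_i(P)=0$, $1$ or $\infty$. Hence it tends to $0$ at $P$. The second assertion follows because $\Log X'-\Log X$ is a combination of the $\rho_P$.
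\end{proof}

\begin{lemma}\label{lem-criteria}
The Nahm point $X$ of $(A,b,c,d)$ is $d$-rigid if $X_1,\dots,X_r$ are multiplicatively independent. For $r=2$ it is $d$-rigid unless $d_1=d_2$ and $X_1+X_2=1$.
\end{lemma}
\begin{proof}
Suppose that $X$ lies on a functional equation $Z$ of type $d$. Write $\rho_P=(a,a')$ and $u=(\log X_i)_i$. Since $D^{-1}A$ is symmetric, Lemma \ref{lem-Log} and \eqref{eq-point} give $u\cdot D^{-1}(Aa-a')=0$. If the $u_i$ are linearly independent over $\Q$, then $a'=Aa$ for all $P$. Hence $(A+\diag(\xi))\,\mathrm d\log X=0$ along $Z$, which is impossible near the Nahm point.

Now let $r=2$. If $X_i$ is nonconstant on $Z$, the divisors of $X_i$ and $1-X_i$ span a plane. By \eqref{eq-wedge}, both coordinates are nonconstant and the two planes coincide. So each fibre of $X_2$ over $0,1,\infty$ is, as a set, a union of such fibres of $X_1$. Apply to $X_2$ a M\"obius map permuting $0,1,\infty$ so that these fibres match. Comparing degrees, we get $\mathrm d\log X_2=k\,\mathrm d\log X_1$ and $\mathrm d\log(1-X_2)=k\,\mathrm d\log(1-X_1)$ for some $k$, and hence $X_2=X_1$. The M\"obius map multiplies $X_2\wedge(1-X_2)$ by the sign of the permutation. Therefore $d_1=d_2$, and the original $X_2$ is $1-X_1$, $1/X_1$ or $X_1/(X_1-1)$. Only the first curve meets $(0,1)^2$.
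\end{proof}

Let $V_i(y):=\sum_{j\ge3}a_{0,j}(X_i)y^j/j!$. This series converges near $0$, and
\begin{align}\label{eq-V}
V_i'(y)=\log\frac{1-X_ie^y}{1-X_i}+\xi_iy.
\end{align}
We use the theorem of Ax \cite{Ax}: if $f_1,\dots,f_n\in t\C[[t]]$ are linearly independent over $\Q$, then the $f_i$ and $e^{f_i}$ generate a field of transcendence degree at least $n+1$ over $\C$.

\begin{lemma}\label{lem-Ax}
Let $y(t)\in\C^r$ be a nonconstant analytic arc with $y(0)=0$, and put $g_i(t)=V_i'(y_i(t))/d_i$. If $y(t)\cdot g(t')$ is symmetric in $t$ and $t'$, then $X$ is not $d$-rigid.
\end{lemma}
\begin{proof}
Let $\ell(t)=(y(t),v(t))$, where $v_i=\log((1-X_ie^{y_i})/(1-X_i))$. By \eqref{eq-V}, the values of $\ell$ span a subspace $U_0$ which is isotropic for $\omega_d$. Let $U\supset U_0$ be the smallest subspace defined over $\Q$. Put $U_1=U\cap U^\perp$ and $\dim U/U_1=2m$. Then $\dim U_0\le m+\dim U_1$.

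Let $Z$ be the Zariski closure of the arc $(X_ie^{y_i(t)})_i$. By Ax's theorem, $\dim Z+\dim U_0\ge\dim U+1$, so $\dim Z\ge m+1$. Embed $Z$ in $(\C^\times)^{2r}$ by $x\mapsto(x,1-x)$. It lies in a coset of the torus with Lie algebra $U$, and its tangent spaces are isotropic. Thus its image in the quotient torus with Lie algebra $U/U_1$ has dimension at most $m$. The fibre through $X$ therefore contains a curve through $X$. The vectors $\rho_P$ of this curve lie in $U_1$, so \eqref{eq-orders} holds.
\end{proof}

\subsection{Isolated singularities}
The next lemma is Malgrange's theorem on the exponents of an isolated singularity. The module $H$ is the completed Brieskorn lattice of $-W$. In the usual notation, $h=\partial_t^{-1}$ and $\vartheta=t$.

\begin{lemma}\label{lem-Malgrange}
(Cf.\ \cite{Mal74,Mal75}.) Let $m\ge1$, and let $W\in\C\{x_1,\dots,x_m\}$ have an isolated critical point at $0$ with $W(0)=0$. Put
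\begin{align*}
H:=\C[[x,h]]\Big/\sum_i(h\partial_{x_i}+\partial_{x_i}W)\C[[x,h]],\qquad \vartheta:=h^2\partial_h-W.
\end{align*}
Then $H$ and its saturation $\widetilde H=\sum_{n\ge0}(h^{-1}\vartheta)^nH$ are free of finite rank over $\C[[h]]$. The eigenvalues of $h^{-1}\vartheta$ on $\widetilde H/h\widetilde H$ are positive rational numbers.
\end{lemma}

\section{Congruences for Zagier's equations}\label{sec-cong}
\subsection{The congruences}
For a prime $p\ge5$ we put
\begin{align}
\mu_i:=-\Li_{3-p}(X_i),\qquad \lambda_i:=-\Li_{2-p}(X_i),\qquad \kappa_i:=\xi_i^p-\xi_i.
\end{align}
By Fermat's theorem, $\Li_{-m}$ modulo $p$ has period $p-1$ for $m\ge1$, and $-\Li_{1-p}(X_i)\equiv\kappa_i$. In particular,
\begin{align}\label{eq-derivatives}
X_i\partial_{X_i}\mu_i=\lambda_i,\qquad X_i\partial_{X_i}\lambda_i\equiv\kappa_i\pmod p.
\end{align}
Let $\theta^{(p)}$ be the vector of $p$-th powers of the coordinates of $\theta$.

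\begin{theorem}\label{thm-cong}
Let $p$ be a sufficiently large prime. The left sides below are $p$-integral, and modulo $p$ we have
\begin{align}
p\,\Omega_{p-2}&\equiv\sum_id_i^{p-2}\mu_i-\frac12\sum_{i,j}G_{ij}^p\frac{\lambda_i\lambda_j}{d_id_j},\label{cong-1}\\
-p\,\Omega_{p-1+n}&\equiv\mathcal D_p\Omega_n,\qquad 2\le n\le J.\label{cong-2}
\end{align}
Here $\mathcal D_p$ is a derivation of $\mathcal R/p\mathcal R$ of the form
\begin{align}\label{eq-Dp}
\mathcal D_p=\theta^{(p)}\cdot\partial_\theta+\sum_i\kappa_i\mathcal V_i+\sum_ie_iT_i,
\end{align}
where the $\mathcal V_i$ are vertical and $e_i\in\mathcal R/p\mathcal R$.
\end{theorem}
\begin{proof}
Define $\tilde\psi_i$ as in \eqref{eq-psi}, with no restriction on $j$ and with $a_{k,j}$ replaced by $\tilde a_{k,j}:=-B_k(1/2)\Li_{3-p-k-j}/k!$. Only terms with $k$ and $j$ bounded in terms of $J$ will occur. For these terms,
\begin{align}\label{eq-tilde}
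\tilde\psi_i\equiv\psi_i+\frac{\mu_i+\lambda_iy_i+\frac12\kappa_iy_i^2}{d_i\eps}+(\text{a function of }X_i)\,d_i\eps.
\end{align}
Moreover,
\begin{align}\label{eq-shifts}
a_{k,j+p}=\tilde a_{k,j+1},\qquad a_{k,j+2p}\equiv\tilde a_{k,j+2},\qquad p\,a_{k+p-1,j}\equiv-(k-1)\tilde a_{k,j}.
\end{align}
For the last congruence, recall that $B_k(1/2)=(2^{1-k}-1)B_k$. If $k=0$, use $pB_{p-1}\equiv(p-1)!\equiv-1$. If $k\ge2$, use Kummer's congruence $B_{k+p-1}/(k+p-1)\equiv B_k/k$ and $p/(k+p-2)!\equiv-1/(k-2)!$.

Consider the graphs in \eqref{eq-Wick} of order $p-2$ or $p-1+n$ with $2\le n\le J$. We determine those whose contribution may fail to be $p$-integral.

(1) Suppose that some vertex has $k\ge p-1$. By \eqref{eq-order} it is the only such vertex, and the graph has at most $6(J+1)$ half-edges. So $p\nmid|\Aut\Gamma|$, and all other factors are $p$-integral. We mark this vertex and apply \eqref{eq-shifts}. These graphs contribute
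\begin{align}\label{eq-type1}
-\eps^{p-1}\sum_id_i^p\langle\partial_{d_i}\tilde\psi_i\rangle
\end{align}
to $p\Omega$ modulo $p$.

(2) Otherwise $w(\Gamma)$ is $p$-integral, and we may assume that $\Gamma$ has an automorphism $\varphi$ of order $p$. It fixes a vertex, since otherwise it acts freely and $p$ divides the order of $\Gamma$. As $p$ is odd, no power of $\varphi$ reverses an edge.

In the quotient graph $\Gamma/\varphi$, cut the non-fixed part at the fixed vertices into connected pieces. By the count leading to \eqref{eq-order}, a piece attached along $a\ge1$ half-edges has order
\begin{align}\label{eq-piece}
\frac a2+\frac{\#\{\text{legs}\}}2+\sum_{v\text{ non-fixed}}\Big(k_v-1+\frac{j_v}2\Big).
\end{align}
This is an integer which is at least $a/2$. If the orders of the pieces add up to $o$, then the fixed subgraph has at most $2o$ components. Each has order at least $-1$. Hence $\Gamma$ has order at least $(p-2)o$, and so $o=1$.

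By \eqref{eq-piece}, the unique piece is a leg, an edge between distinct fixed vertices, a loop, or a tadpole. Here a tadpole is an edge leading to a trivalent vertex with $k=0$ which carries a loop. The preimage of the piece in $\Gamma$ consists of $p$ copies of it, with one further possibility: a tadpole may lift to a wheel with $p$ spokes.

Remove this preimage and mark the vertices where it was attached. The remaining graph $\Gamma_0$ has at most $6(J+1)$ half-edges, so $p\nmid|\Aut\Gamma_0|$, where automorphisms preserve the set of marked vertices. Each component of $\Gamma_0$ contains a marked vertex. Conversely, every such marked graph arises. Since $\Gamma_0$ is small compared with $p$, the graph $\Gamma$ determines $\Gamma_0$ and the removed part up to isomorphism.

Suppose that $p$ copies are removed and $e$ copies remain at the same place in $\Gamma_0$. Then
\begin{align*}
|\Aut\Gamma|=\alpha^p\,\frac{(p+e)!}{e!}\,|\Aut\Gamma_0|,\qquad \frac p{|\Aut\Gamma|}\equiv-\frac1{\alpha\,|\Aut\Gamma_0|},
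\end{align*}
where $\alpha=1$ for legs and edges, and $\alpha=2$ for loops and tadpoles. For a wheel we have $|\Aut\Gamma|=2p|\Aut\Gamma_0|$, and $w(\Gamma)$ is the same as for $p$ tadpoles. Thus wheels and tadpoles cancel modulo $p$. By \eqref{eq-shifts}, the legs, edges and loops contribute
\begin{align}\label{eq-type2}
-\eps^p\Big\langle\sum_i\beta_i^p\tilde\psi_i'+\frac12\sum_{i,j}G_{ij}^p\tilde\psi_i'\tilde\psi_j'+\frac12\sum_iG_{ii}^p\tilde\psi_i''\Big\rangle.
\end{align}

Now put $\nabla_i=\partial_i+(\lambda_i+\kappa_iy_i)/(d_i\eps)$ and substitute \eqref{eq-tilde} into \eqref{eq-type1} and \eqref{eq-type2}. The coefficients of $\eps^{-1}$ and $\eps^2,\dots,\eps^J$ in $-p\eps^{1-p}\Omega$ are congruent to those in
\begin{align*}
&\eps\Big\langle\sum_i\beta_i^p\nabla_i+\frac12\sum_{i,j}G_{ij}^p\nabla_i\nabla_j\Big\rangle+\sum_id_i^p\partial_{d_i}\Omega\\
&\qquad-\sum_id_i^{p-2}\Big(\frac{\mu_i}\eps+\lambda_i\langle y_i/\eps\rangle+\frac{\kappa_i}2\,\eps\big\langle(y_i/\eps)^2\big\rangle\Big).
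\end{align*}
The terms containing some $\mu_i$ or two factors $\lambda_i,\lambda_j$ are multiples of $\eps^{-1}$. By Lemma \ref{lem-fields}, the other terms have no pole. This gives \eqref{cong-1}. In the sense of $\doteq$, the terms linear in $\lambda$ give $\sum_ie_iT_i\Omega$, the remaining terms containing some $\kappa_i$ give $\sum_i\kappa_i\mathcal V_i\Omega$, and the rest gives $\theta^{(p)}\cdot\partial_\theta\Omega$. This proves \eqref{cong-2}.
\end{proof}

\begin{rem}
For the Rogers-Ramanujan sums we have $A=2$, $d=1$ and $X^2+X=1$. Modulo $11$ we may take $X=3$. Then $G=2$, $\lambda=5$ and $\mu=3$, and the right side of \eqref{cong-1} is $3-25\equiv0$.
\end{rem}

\subsection{The components}
We now return to characteristic zero. The irreducible components of $\mathcal Z$ are defined over $\overline\Q$.

\begin{theorem}\label{thm-structure}
The variety $\mathcal Z$ has the following properties.
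\begin{enumerate}
\item Let $C\subset\mathcal Z$ be an irreducible curve over $\overline\Q$ on which $X$ is nonconstant. Let $z\in C(\overline\Q)$ be a point with $d(z)\in\Q^r$. Then the closure of $X(C)$ is a functional equation of type $d(z)$.
\item Let $Y$ be an irreducible component of $\mathcal Z$ on which $X$ is constant. Then $\theta(Y)$ is the set of points of a linear subspace at which all $d_i\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We pass to the limit over $p$ as follows. Given a number field $K\subset\C$, choose a prime of degree one above each $p$ in an infinite set of primes. A nonprincipal ultraproduct of the fields $\mathbb F_p$ contains $K$ and has cardinality at most that of $\C$. So it embeds in $\C$ over $K$. Working coefficientwise, we obtain a ring homomorphism
\begin{align*}
\lim:\ \prod_p\mathbb F_p[[t]]\longrightarrow\C[[t]],
\end{align*}
where $t$ is any finite set of variables. It commutes with derivatives and ignores finitely many primes. If $a\in K[[t]]$ is integral at almost all primes, then its reductions satisfy $\lim a=a$. They also satisfy $\lim a^p=a(0)$, because $a^p=a(0)+O(t^p)$ in $\mathbb F_p[[t]]$.

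(1) Expand the coordinates in a local parameter $t$ of the normalization of $C$ at a point above $z$. By Eisenstein's theorem, these series are integral at almost all primes of a number field. Since $\Omega_{p-2}=0$ on $C$, the limit of \eqref{cong-1} is
\begin{align}\label{eq-limit}
\sum_i\frac{d_i(z)}{d_i^2}\,\hat\mu_i=\frac12\sum_{i,j}G_{ij}(z)\frac{\hat\lambda_i\hat\lambda_j}{d_id_j},
\end{align}
where $\hat\mu_i=\lim\mu_i$ and $\hat\lambda_i=\lim\lambda_i$. By \eqref{eq-derivatives},
\begin{align*}
\mathrm d\hat\lambda_i=(\xi_i(z)-\xi_i)\,\mathrm d\log X_i,\qquad \mathrm d\hat\mu_i=\hat\lambda_i\,\mathrm d\log X_i.
\end{align*}
Thus $\hat\lambda_i=\log(1-X_i)+\xi_i(z)\log X_i+\text{const}$, and $\hat\mu_i+\Li_2(X_i)$ is a polynomial in $\log X_i$.

Continue \eqref{eq-limit} analytically along the commutator of loops around two points $P,P'$ of the smooth projective model of $C$. All logarithms return to their values. By the monodromy of the dilogarithm, $\Li_2(X_i)$ changes by $\pm4\pi^2n_i$, where the sign does not depend on $i$ and
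\begin{align*}
n_i=\ord_P(X_i)\ord_{P'}(1-X_i)-\ord_{P'}(X_i)\ord_P(1-X_i).
\end{align*}
Hence $\sum_in_id_i(z)/d_i^2=0$ on $C$. Evaluating at $z$ gives \eqref{eq-orders} on $C$, and hence on its image.

(2) Choose $M$ such that $\Omega_2,\dots,\Omega_J\in\mathcal R[1/M]$, and let $\mathcal I$ be the ideal they generate. The ring $\mathcal R[1/M]/\mathcal I$ is noetherian, so it has no $p$-torsion for large $p$. By the choice of $J$, the element $p\Omega_{p-1+n}$ therefore lies in $\mathcal I\otimes\Z_{(p)}$. By \eqref{cong-2}, $\mathcal D_p$ preserves $\mathcal I$ modulo $p$.

Let $z\in Y(\overline\Q)$, and let $t$ be the coordinates $(X,\theta)$ centred at $z$. Then $\mathcal D:=\lim\mathcal D_p$ is a derivation of $\C[[t]]$ which preserves $\mathcal I\C[[t]]$. In characteristic zero it also preserves the minimal primes of this ideal \cite{Seidenberg}. Let $\mathfrak p$ be a minimal prime given by a formal branch of $Y$ at $z$. A regular function lies in $\mathfrak p$ if and only if it vanishes on $Y$.

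Since $X_i-X_i(z)\in\mathfrak p$, we have $\lim\kappa_i=\xi_i(z)-\xi_i\in\mathfrak p$ and $X_i\lim e_i=\mathcal DX_i\in\mathfrak p$. So \eqref{eq-Dp} gives
\begin{align*}
\mathcal D\equiv\theta(z)\cdot\partial_\theta\pmod{\mathfrak p}.
\end{align*}
It follows that the constant vector field $\theta(z)\cdot\partial_\theta$ preserves the ideal of $Y$. The closure of $\theta(Y)$ is therefore stable under translation by $\C\theta(z)$. Since the points $z$ are dense in $Y$, this closure is stable under translation by its own linear span, and so it equals that span.
\end{proof}

\section{Finiteness for modular quadruples}\label{sec-finite}
\subsection{Linear families at rigid points}
It remains to see which linear spaces can occur.

\begin{theorem}\label{thm-lines}
Let $X\in(\C\setminus\{0,1\})^r$, $\theta=(G,\beta,d)$ and $\theta'=(G',\beta',d')$, where $d\in(\Q^\times)^r$ and $d'\in\Q^r$. Assume that $(X,s\theta+\theta')\in\mathcal Z$ for all but finitely many $s\in\C$. Let $S=\{i:d_i'=0\}$ be nonempty, with complement $S'$. Assume that $X_S$ is $d_S$-rigid and, if $S'\ne\emptyset$, that $X_{S'}$ is $d'_{S'}$-rigid. Then
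\begin{align}
\beta_i'=0\quad\text{and}\quad G_{ij}'=0\qquad\text{for all }i\in S\text{ and all }j.
\end{align}
\end{theorem}
\begin{proof}
We evaluate $\Psi$ and $\Phi$ at $(X,s\theta+\theta')$ and put $h=s\eps$. By hypothesis,
\begin{align}\label{eq-trivial}
\Phi=e^{\eps\phi(s)}\quad\text{in }\C((s))[[\eps]]
\end{align}
for a rational function $\phi$. We will compare this with the behaviour of the integral $\Phi$ at $s=0$.

\smallskip
\textit{Step 1: rewriting the integral.} We split the operator in \eqref{eq-Phi} and write
\begin{align*}
\Phi=\exp\Big(\frac\eps2\,\partial\cdot G'\partial+\eps\beta'\cdot\partial\Big)F\Big|_0,\qquad F:=\exp\Big(\frac h2\,\partial\cdot G\partial+h\beta\cdot\partial\Big)e^\Psi.
\end{align*}
Denote the argument of $F$ by $\eta$. The series $h\Psi$ lies in $\C[[y,s,\eps]]$. It is congruent to $\sum_{i\in S}V_i/d_i$ modulo $s$, and
\begin{align}\label{eq-hPsi}
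h\Psi\big|_{\eps=0}=\sum_{i\in S}\frac{V_i(y_i)}{d_i}+s\sum_{j\in S'}\frac{V_j(y_j)}{d_j'+sd_j}.
\end{align}
Now $h\log F$ is a sum over connected graphs whose vertices carry derivatives of $h\Psi$ at $\eta$. Each independent cycle and each leg gives a factor $h$. Hence
\begin{align}
h\log F=W_0(\eta_S)+sW_1(\eta,s,\eps),\qquad W_1\in\C[[\eta,s,\eps]].
\end{align}
The sum over trees $W_0$ is the usual Legendre transform. It is the convergent series of order at least three determined by
\begin{align}\label{eq-Legendre}
\nabla W_0(\eta_S)=g\quad\text{at }\eta_S=y_S-G_{SS}\,g,\qquad g_i=V_i'(y_i)/d_i\quad(i\in S).
\end{align}
At $\eps=0$ and $\eta_S=0$, every first derivative of \eqref{eq-hPsi} is divisible by $s$. So a tree with more than one vertex contributes $O(s^2)$ there, and
\begin{align}\label{eq-W1}
W_1\big|_{\eta_S=0,\ s=\eps=0}=\sum_{j\in S'}V_j(\eta_j)/d_j'.
\end{align}
Since $G_{SS}$ is symmetric, \eqref{eq-Legendre} and Lemma \ref{lem-Ax} give the following fact.
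\begin{itemize}
\item[($*$)] There is no nonconstant analytic arc $\eta(t)\in\C^S$ with $\eta(0)=0$ such that $\eta(t)\cdot\nabla W_0(\eta(t'))$ is symmetric in $t,t'$.
\end{itemize}

Let $P$ be the image of $G'$, with the nondegenerate quadratic form $Q(G'v)=\frac12v\cdot G'v$. The functional $\E_P[a]:=\exp(\frac\eps2\partial\cdot G'\partial)a|_0$ is the normalized formal integral over $w\in P$ with weight $e^{-Q(w)/\eps}$. Let $P_S$ be the projection of $P$ to $\C^S$. We choose linear coordinates $w=(x,z)$ on $P$ such that $x=w_S\in P_S$.

Write $\beta'=w_0+\gamma$ with $w_0\in P$, where either $\gamma_S=0$ or $\gamma_S\notin P_S$. We must prove that $\gamma_S=0$ and $P_S=0$. Translating $w$ by $\eps w_0$, we get $\Phi=I(1)$, where
\begin{align*}
I(a)&:=\E_P\Big[a\exp\Big(\frac Wh+\frac{U+Q}\eps\Big)\Big],\qquad W:=W_0(x+\eps\gamma_S),\\
U&:=W_1(w+\eps\gamma,s,\eps)-Q(w-\eps w_0).
\end{align*}
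Put $R=\C[[s,\eps]]$ and $\mathcal A=R[[x,z]]$. Counting weights shows that $I:\mathcal A\to\C((s))[[\eps]]$ is a well-defined $R$-linear map.

\smallskip
\textit{Step 2: finite generation.} Integration by parts shows that $I$ vanishes on the images of the commuting operators
\begin{align*}
\delta_i:=h\partial_{x_i}+\partial_{x_i}W+s\,\partial_{x_i}U,\qquad \delta_j':=\eps\partial_{z_j}+\partial_{z_j}U.
\end{align*}
The operator $\vartheta:=\eps s^2\partial_s-W+s^2\partial_sU$ preserves these images, and $I(\vartheta a)=\eps s^2\partial_sI(a)$. Put
\begin{align*}
\mathcal N:=\mathcal A\Big/\sum_j\delta_j'\mathcal A,\qquad \mathcal B:=\mathcal N\Big/\sum_i\delta_i\mathcal N.
\end{align*}

The critical point $0$ of $W_0|_{P_S}$ is isolated, since an arc of critical points would contradict ($*$). The same is true of $U$ as a function of $z$ at $x=s=\eps=0$. Indeed, along an arc $z(t)$ of critical points, \eqref{eq-W1} shows that $\sum_{j\in S'}z_j(t)V_j'(z_j(t'))/d_j'$ is the polar form of $Q$ at $z(t),z(t')$. This is symmetric, contrary to Lemma \ref{lem-Ax} for $X_{S'}$.

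Consequently $\mathcal N/(x,s,\eps)\mathcal N$ and $\mathcal B/(s,\eps)\mathcal B$ are finite dimensional. By successive approximation, $\mathcal N$ is finitely generated over $R[[x]]$ and $\mathcal B$ is finitely generated over $R$. Let $\K=\C((\eps))$, so that $\K[[s]]=\K[[h]]$ is the completed local ring of $R$ at $(s)$. Since $I(\mathcal A)$ is finitely generated and torsion free,
\begin{align*}
\mathcal M:=I(\mathcal A)\otimes_R\K[[s]]
\end{align*}
is a free $\K[[s]]$-module of finite rank in which $\Phi\ne0$. It is a quotient of $\mathcal B\otimes_R\K[[s]]$, compatibly with $\vartheta$. By \eqref{eq-trivial},
\begin{align}\label{eq-eigen}
\vartheta(h^{-n}\Phi)=\big(\eps^2s^2\phi'(s)-nh\big)h^{-n}\Phi,\qquad n\in\Z.
\end{align}

\smallskip
\textit{Step 3: $\gamma_S=0$.} Suppose that $\gamma_S\notin P_S$. Choose $n$ with $h^{-n}\Phi\in\mathcal M\setminus s\mathcal M$. By \eqref{eq-eigen}, $s^2\phi'(s)$ is regular at $0$, and $\vartheta$ has an eigenvalue $-a\eps^2$ on $\mathcal M/s\mathcal M$ with $a\in\C$. On the other hand, $\mathcal B/s\mathcal B$ is a module over $\C[[x,\eps]]/(\partial_xW)$ on which $\vartheta$ acts as multiplication by $-W$. Therefore the ideal $(\partial_xW,\,W-a\eps^2)$ contains no power of $\eps$.

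Since $W$ converges, there is an analytic arc $(x(t),\eps(t))$ through $0$, with $\eps(t)\not\equiv0$, on which $\partial_xW=0$ and $W=a\eps^2$. The arc $\eta(t)=x(t)+\eps(t)\gamma_S$ is nonconstant. Along it, $\nabla W_0$ is orthogonal to $P_S$, and differentiating $W=a\eps^2$ gives $\gamma_S\cdot\nabla W_0=2a\eps$. Thus
\begin{align*}
\eta(t)\cdot\nabla W_0(\eta(t'))=2a\,\eps(t)\eps(t'),
\end{align*}
which contradicts ($*$).

\smallskip
\textit{Step 4: $P_S=0$.} Now $W=W_0(x)$. Suppose that $\dim P_S\ge1$, and let $H$ be the module of Lemma \ref{lem-Malgrange} for $W$. The operators
\begin{align*}
\nabla_{x_i}:=\partial_{x_i}+\eps^{-1}\partial_{x_i}U,\qquad \nabla_s:=\partial_s+\eps^{-1}\partial_sU
\end{align*}
define an integrable connection on $\widehat{\mathcal N}:=\mathcal N\otimes_{R[[x]]}\K[[x,s]]$. A finitely generated $\K[[x,s]]$-module with an integrable connection has a basis of horizontal elements \cite[Proposition 8.9]{Katz}. We have $\delta_i=h\nabla_{x_i}+\partial_{x_i}W$ and $\vartheta=\eps s^2\nabla_s-W$. In a horizontal basis these become the operators of Lemma \ref{lem-Malgrange}. Hence, for some $k$ and compatibly with $\vartheta$,
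\begin{align}\label{eq-Brieskorn}
\mathcal B\otimes_R\K[[s]]\cong\widehat{\mathcal N}\Big/\sum_i\delta_i\widehat{\mathcal N}\cong\big(H\otimes_{\C[[h]]}\K[[h]]\big)^{k}.
\end{align}

To justify the first isomorphism, choose $l$ with $(x)^l\subset(\partial_xW)$. Then for all large $M$,
\begin{align*}
(x)^M\mathcal N\subset s\,(x)^{M-l-1}\mathcal N+\sum_i\delta_i\mathcal N,
\end{align*}
and the same holds for $\widehat{\mathcal N}$. Modulo any power $s^e$, both sides are therefore the same quotient of $\mathcal N[1/\eps]/(s^e,(x)^M)$ for large $M$. Both are finitely generated over $\K[[s]]$, so they are isomorphic.

Let $\widetilde{\mathcal M}=\sum_{j\ge0}(h^{-1}\vartheta)^j\mathcal M$. By \eqref{eq-Brieskorn} and Lemma \ref{lem-Malgrange}, it is finitely generated, and the eigenvalues of $h^{-1}\vartheta$ on $\widetilde{\mathcal M}/h\widetilde{\mathcal M}$ are positive rational numbers. Choose $n\ge0$ with $h^{-n}\Phi\in\widetilde{\mathcal M}\setminus h\widetilde{\mathcal M}$. By \eqref{eq-eigen}, $h^{-1}\vartheta$ multiplies this element by $\eps s\phi'(s)-n$. So $s\phi'(s)$ is regular at $0$. It vanishes there because $\phi'$ has no residue. Thus $-n\le0$ is an eigenvalue, which is a contradiction.
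\end{proof}

\subsection{Proofs of the main theorems}
We use the fact that finitely many $\overline\Q$-points of an irreducible variety of positive dimension over $\overline\Q$ lie on an irreducible curve in it, defined over $\overline\Q$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $N(r)$ be the number of irreducible components of $\mathcal Z$. Consider a modular quadruple whose Nahm point is $d$-rigid. By Lemma \ref{lem-test}, its point $(X,\theta)$ lies on a component $Y$. If $X$ were nonconstant on $Y$, it would be nonconstant on a curve in $Y$ through this point, contrary to Theorem \ref{thm-structure}(1). So $X$ is constant on $Y$. This proves the second assertion of (2). By Theorem \ref{thm-structure}(2), $Y$ is linear.

Let $(X,\tilde\theta)\in Y$ come from a second modular quadruple. For each value $\rho$ taken by the ratios $\tilde d_i/d_i$, put
\begin{align*}
\theta'=\tilde\theta-\rho\theta,\qquad S_\rho=\{i:\tilde d_i=\rho d_i\}.
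\end{align*}
Then $(X,s\theta+\theta')\in Y$ for almost all $s$. Provided the hypothesis on the complement of $S_\rho$ holds, Theorem \ref{thm-lines} gives
\begin{align}\label{eq-rows}
\tilde\beta_i=\rho\beta_i,\qquad \tilde G_{ij}=\rho G_{ij}\qquad(i\in S_\rho,\ 1\le j\le r).
\end{align}

If $\tilde d=d$, then $\rho=1$ and the complement is empty, so $\tilde\theta=\theta$. Thus $Y$ carries at most one modular quadruple with a given symmetrizer. This proves (2).

Now suppose that $X$ is rigid and that both quadruples are primitive and indecomposable. Then \eqref{eq-rows} holds for every $\rho$. If $i\in S_\rho$ and $j\in S_{\rho'}$ with $\rho\ne\rho'$, then $\rho G_{ij}=\tilde G_{ij}=\rho'G_{ij}$, so $G_{ij}=0$. By \eqref{eq-coordinates}, $A$ is block diagonal with respect to the sets $S_\rho$. Hence there is only one value $\rho$. Primitivity gives $\tilde d=d$, and the quadruples coincide. This proves (1).

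For (3), we also sort the quadruples by the set of indices at which $d_i$ is smallest. For two quadruples with the same set, the complement of each $S_\rho$ is empty or is a set on which both $d$ and $\tilde d$ are constant. There $d'$ is proportional to $d$, so $d$-rigidity suffices for \eqref{eq-rows}. The argument for (1) now shows that each component carries at most $2^r$ of the quadruples in question.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-independent}]
By Lemma \ref{lem-criteria} and Theorem \ref{thm-main}(2), only finitely many Nahm points occur. Each determines $A$ through \eqref{eq-point}. For a primitive indecomposable quadruple, the relations $A_{ij}d_j=A_{ji}d_i$ then determine $d$. A second application of Theorem \ref{thm-main}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-charge}]
Let $Y$ be a component of $\mathcal Z$. Its real points with $X\in(0,1)^r$ form a semialgebraic set. This set has finitely many connected components, and in each of them any two points are joined by a piecewise smooth path. Let $Y_0$ be one of them, and let $z\in Y_0$ come from a modular quadruple with symmetrizer $d$. We claim that
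\begin{align}\label{eq-isotropic}
\omega_d\big(\Log X(z'),\Log X(z'')\big)=0\qquad\text{for all }z',z''\in Y.
\end{align}
By continuity we may assume that $z',z''$ are algebraic and $X(z')\ne X(z'')$. Choose an irreducible curve in $Y$ through $z,z',z''$. The claim then follows from Theorem \ref{thm-structure}(1) and Lemma \ref{lem-Log}.

Keep $d$ fixed and let $X$ move along a path in $Y_0$. By \eqref{eq-isotropic},
\begin{align*}
\mathrm d\sum_i\frac{L(X_i)}{d_i}=\frac12\,\omega_d(\Log X,\mathrm d\Log X)=0.
\end{align*}
Choose a base point of $Y_0$ with first coordinate $X^0$, and put $\gamma_i=6L(1-X_i^0)/\pi^2$. Then $c_{\mathrm{eff}}=\sum_i\gamma_i/d_i$ for every modular quadruple in $Y_0$. By Lemma \ref{lem-test}, the linear form $\gamma$ takes rational values on the $\Q$-span of the vectors $(1/d_i)_i$ of these quadruples. So we may replace $\gamma$ by a rational vector which agrees with it on that span. There are finitely many sets $Y_0$, and the theorem follows.
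\end{proof}

\end{document}
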